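\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\gm}{\hat{\gg}_-}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
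\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\title{Argument Shift Method and the Highest Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Rybnikov's theorem that the
Mishchenko--Fomenko subalgebras of $S(\gg)$ lift to commutative
subalgebras of $U(\gg)$. It applies to every semisimple Lie algebra
$\gg$ and every regular shift, and does not assume the
Feigin--Frenkel theorem. We write down central elements of the
critical level vacuum module by one integral over $S^2\times S^2$,
attached to the highest root. Their symbols generate a subalgebra of
$S(\gg)^{\gg}$ of full transcendence degree. By Cramer's rule and
Kostant's slice theorem, this forces every invariant to lift.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gg$ be a complex semisimple Lie algebra. We filter $U(\gg)$ by
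degree, so that $\gr U(\gg)=S(\gg)=\cc[\gg^*]$. To $\mu\in\gg^*$ one
attaches the \emph{Mishchenko--Fomenko subalgebra}
$A_\mu\subset S(\gg)$, generated by the derivatives
$\partial_\mu^j\Phi$ of the invariants $\Phi\in S(\gg)^{\gg}$
\cite{MF}. Vinberg \cite{Vin} asked whether $A_\mu$ is the associated
graded algebra of a commutative subalgebra of $U(\gg)$. Answers for
classical Lie algebras were given in \cite{NO,Tar1}.

The general answer is the main theorem of Rybnikov
\cite[Theorem~1]{Ryb}. Put $\gm=t^{-1}\gg[t^{-1}]$ and let
$\A\subset U(\gm)$ be the space of $\gg[t]$-invariants in the vacuum
module at the critical level. Following the approach of \cite{FFR} to
the Gaudin model, Rybnikov defines $\A_\mu\subset U(\gg)$ as the image
of $\A$ under a shifted evaluation map. He proves that
\[
\A_\mu \text{ is commutative and } \gr\A_\mu=A_\mu
\]
for regular semisimple $\mu$. Feigin, Frenkel and Toledano Laredo
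\cite{FFT} extended this to all regular $\mu$. We prove the extended
statement, for the same algebras $\A_\mu$ (Theorem~\ref{main}).

In \cite{Ryb,FFT} the difficulty lies in a quoted theorem of Feigin
and Frenkel \cite{FF}: every invariant of $\gg$ is the symbol of an
element of $\A$. The standard proof \cite{Fr} constructs Wakimoto
modules and compares them with Verma modules. Raskin's geometric proof
of the Feigin--Frenkel isomorphism \cite{Ras} takes this lifting
statement from Frenkel's work. The recent proof of Dhillon and Losev
\cite{DL} simplifies several steps, but also uses the free field
realization and Wakimoto modules. Explicit lifts are known in the
classical types and in type $G_2$ \cite{Mol,MRR,Y}. Ilin and Rybnikov
\cite{IR} obtain the Gaudin subalgebra in all types by a different
route, from Bethe subalgebras defined through the universal $R$-matrix
of the Yangian.

Here the lifting statement is proved directly, in two steps. First,
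for simple $\gg$, identify the compact form of the $sl_2$-subalgebra
of the highest root with the imaginary quaternions, and let $S^2$ be
the unit sphere in it. We check by one integration by parts that the
homogeneous components of
\begin{equation}\label{intro}
\Av\int_{S^2\times S^2}(1+\la p,q\ra)^{h^\vee-2}\,
e^{p\otimes\arctan(1/t)}\,e^{q\otimes\arctan(1/t)}\,dp\,dq
\end{equation}
belong to $\A$. Here $h^\vee$ is the dual Coxeter number and $\Av$ is
the average over the compact group of $\gg$. Second, we show that as
soon as $\rk\gg$ algebraically independent invariants lift, all
invariants do. Apart from textbook Lie theory and algebraic geometry,
the only result we quote in the proof is Kostant's slice theorem. We
use no vertex algebras, free fields, opers or quantum groups, and no
case analysis. The identification of $\A$ with functions on opers is
not needed, and we do not reprove it.

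Several ideas are borrowed. Formula \eqref{intro} is modelled on the
Hecke operators of Braverman--Kazhdan \cite{BK} and
Etingof--Frenkel--Kazhdan \cite{EFK}. These rest on the relation,
found by Beilinson and Drinfeld \cite{BD}, between the critical level
and volume forms on orbits in the affine Grassmannian. The two
exponentials are, up to scalars, the simple unitary loops of Uhlenbeck
\cite{U}. Lemma~\ref{division} extends the known computation of
$S(\gm)^{\gg[t]}$ \cite{RT,BD,Mu} and uses the same slice argument.
The last step, from $\A$ to $\A_\mu$, is Rybnikov's. What is new, to
our knowledge, is the use of \eqref{intro} to produce central
elements, and the passage from these to the whole of $\A$.

Sections 2 and 3 contain the commutative algebra we need and the
definition of $\A$. Section 4 treats the integral \eqref{intro}. In
section 5 we lift all invariants and show that $\A$ is commutative.
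Section 6 concludes the proof of the main theorem.

\section{Argument shift method}

Let $G$ be the adjoint group of $\gg$ and $r=\rk\gg$. We identify
$\gg^*$ with $\gg$ by the form
\[
(x,y)=-\tfrac12\Tr_{\gg}(\ad x\,\ad y),
\]
which is positive definite on a compact real form. Fix homogeneous
free generators $\Phi_1,\dots,\Phi_r$ of $S(\gg)^{\gg}$, each coming
from one simple ideal of $\gg$, and put $d_k=\deg\Phi_k$. Let $e,h,f$
be a principal $sl_2$-triple. It determines a Cartan subalgebra
$\hh\ni h$ and a Borel subalgebra $\bb\ni h,e$, and
$\sum d_k=\dim\bb$. Put $\Sigma=e+\ker\ad f$.

\begin{Fact}[Kostant \cite{K1}]\label{kostant}
The map $(\Phi_1,\dots,\Phi_r):\Sigma\to\cc^r$ is an isomorphism. The
action map $G\times\Sigma\to\gg$ is smooth. Its image is the set of
regular elements, whose complement has codimension at least $2$.
\end{Fact}

The algebra $A_\mu$ is generated by the elements
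$\partial_\mu^j\Phi_k$ with $0\le j<d_k$. The next lemma is known
\cite{MF,FFT,K2}; we recall the argument for completeness.

\begin{Lemma}\label{shift}
For regular $\mu$ these elements are algebraically independent.
\end{Lemma}

\begin{proof}
Let $\Omega$ be the set of $\mu$ for which their gradients are
linearly independent at some point. It is open and stable under
$G\times\cc^*$. A regular $\mu$ is conjugate to some $x\in\Sigma$, and
$s^{-2}\Ad(s^h)x\to e$ as $s\to\infty$. So it suffices to show that
$e\in\Omega$.

By Fact~\ref{kostant}, the vectors $\nabla\Phi_k(h)$ are linearly
independent. They commute with $h$, so they form a basis of $\hh$.
Since
\[
\nabla\Phi_k(h+se)=\exp(-\tfrac s2\ad e)\,\nabla\Phi_k(h),
\]
the gradients of the $\partial_e^j\Phi_k$ at $h$ span
$\sum_j(\ad e)^j\hh=\bb$. There are $\dim\bb$ of them, so they are
independent.
\end{proof}

\section{Vacuum module at the critical level}

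Write $x[n]=x\otimes t^n$. At the critical level the affine Lie
algebra has the relations
\[
[x[m],y[n]]=[x,y][m+n]+m\,\delta_{m,-n}\,(x,y).
\]
The vacuum module $V$ is induced from the trivial representation of
$\gg[t]$. We identify $V$ with $U(\gm)$, write $X\cdot u$ for the
action of $X\in\gg[t]$, and set
\[
\A=V^{\gg[t]}\subset U(\gm).
\]
The \emph{weight} grading of $V$ assigns weight $n$ to $x[-n]$. Its
components are finite-dimensional, and $\A$ is a graded subspace. The
derivation $\partial_t:x[n]\mapsto nx[n-1]$ acts on $V$, and
\begin{equation}\label{der}
x[n]\cdot\partial_tu=\partial_t(x[n]\cdot u)-nx[n-1]\cdot u .
\end{equation}

Let $F_d\subset V$ be the Poincar\'e--Birkhoff--Witt filtration, with
$F_d=0$ for $d<0$. It is preserved by $\gg[t]$ and by $\partial_t$. We
regard $\gr V=S(\gm)$ as the algebra of polynomial functions of
$Y=\sum Y_nt^n\in\gg[[t]]$, where $x[-n-1]$ is the function $(x,Y_n)$.
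Then $\gg[t]$ acts on $S(\gm)$ by the derivations coming from the
adjoint action on $\gg[[t]]$.

For $\Phi\in S(\gg)$, let $\overline\Phi\in S(\gm)$ be obtained by
substituting $x[-1]$ for $x$. The elements
$\partial_t^n\overline\Phi$ are, up to nonzero factors, the Taylor
coefficients of $\Phi(Y(t))$. Hence the algebra
\[
A=\cc[\partial_t^n\overline\Phi_k\mid 1\le k\le r,\ n\ge0]
\]
consists of $\gg[t]$-invariants.

\begin{Lemma}\label{division}
Let $J\in\cc[\overline\Phi_1,\dots,\overline\Phi_r]$ and $w\in S(\gm)$.
If $\gg[t]\cdot w\subset JS(\gm)$, then $w\in A+JS(\gm)$. In
particular, taking $J=0$, we have $S(\gm)^{\gg[t]}=A$.
\end{Lemma}

\begin{proof}
Let $\gg_n$, $G_n$, $\Sigma_n$ be the varieties of
$\cc[t]/(t^n)$-points of $\gg$, $G$, $\Sigma$. Choose $n\ge1$ so that
$w$ is a function on $\gg_n$. By Fact~\ref{kostant}, the
$\partial_t^j\overline\Phi_k$ with $j<n$ restrict to coordinates on
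$\Sigma_n$. Subtracting an element of $A$, we may assume that $w$
vanishes on $\Sigma_n$.

Jets of a smooth map form a smooth map. So the action map
$\pi:G_n\times\Sigma_n\to\gg_n$ is smooth, and its image consists of
all $Y$ with $Y_0$ regular. This image meets every divisor of $\gg_n$.

The class of $\pi^*w$ in $\cc[G_n]\otimes\cc[\Sigma_n]/(J)$ is killed
by the Lie algebra of the connected group $G_n$, so it is constant
along $G_n$. It vanishes at $1\in G_n$, so it is zero. Thus $\pi^*J$
divides $\pi^*w$. If $J=0$, this gives $w=0$. Otherwise $w/J$ has no
pole along a divisor meeting the image of $\pi$, and is therefore a
polynomial.
\end{proof}

We shall approximate invariants by elements of the spaces
\[
F_d^\ell=\{u\in F_d\mid\gg[t]\cdot u\subset F_{d-\ell}\},\qquad\ell\ge1 .
\]
By \eqref{der}, these are stable under $\partial_t$. For $\ell>d$ we
have $F^\ell_d=\A\cap F_d$.

\begin{Lemma}\label{leibniz}
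If $u\in F_a^\ell$ and $v\in F_b^\ell$, then $uv\in F_{a+b}^\ell$, and
for $X\in\gg[t]$
\[
X\cdot(uv)\equiv(X\cdot u)\,v+u\,(X\cdot v)\pmod{F_{a+b-\ell-1}} .
\]
In particular, $\A$ is a subalgebra of $U(\gm)$.
\end{Lemma}

\begin{proof}
In the enveloping algebra of the affine Lie algebra, $[X,u]$ has
degree at most $a$. Moving all factors from $\gg[t]$ to the right, we
get $[X,u]=(X\cdot u)+\sum u_jX_j$, where $u_j\in F_{a-1}$ and the
$X_j$ are nonempty products of elements of $\gg[t]$. Apply this to
$v$, and note that $X_j\cdot v\in F_{b-\ell}$.
\end{proof}

\section{Central elements from the highest root}

In this section $\gg$ is simple. Let $\fs\subset\gg$ be the
$sl_2$-subalgebra of the highest root $\theta$. The eigenvalues of
$\ad\theta^\vee$ lie in $\{0,\pm1,\pm2\}$, and $\pm2$ have
multiplicity one. Hence there is an orthogonal decomposition
\[
\gg=\fs\oplus\fl\oplus\fm,
\]
where $\fl$ centralizes $\fs$ and $\fm$ is a sum of two-dimensional
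irreducible $\fs$-modules. The bracket gives a symplectic form on the
eigenspace with eigenvalue $1$, so $\dim\fm=4N$ for an integer
$N\ge0$. (In fact $N=h^\vee-2$.)

Choose a maximal compact subgroup $K\subset G$ whose Lie algebra $\kk$
meets $\fs$ in $su_2$. Identify $\kk\cap\fs$ with the space $\im\HH$
of imaginary quaternions. Let $\la\cdot,\cdot\ra$ be its Euclidean
product and $S^2$ its unit sphere; the bracket is $[x,y]=2x\times y$.
The action of $\im\HH$ on $\fm$ extends to an action of the
associative algebra $\HH$. So for $x,y\in\im\HH$ the operator
$\ad x\ad y$ has trace $-8\la x,y\ra$ on $\fs$ and $-4N\la x,y\ra$ on
$\fm$, whence
\begin{equation}\label{level}
(x,y)=(4+2N)\la x,y\ra .
\end{equation}
The Casimir operator of $(\cdot,\cdot)$ acts on $\gg$ by $-2$. On
$p\in\im\HH$, its $\fl$-part acts by $0$ and its $\fs$-part by
$-8/(4+2N)$. Therefore, for an orthonormal basis $\{y_b\}$ of $\fm$,
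\begin{equation}\label{casimir}
\sum_b[[p,y_b],y_b]=-\nu p,\qquad\text{where }\nu=\frac{4N}{4+2N}.
\end{equation}

Let $\hat V$ be the product of the weight components of $V$. It is an
algebra, and the critical central extension of $\gg((t^{-1}))$ acts on
it. For $p\in S^2$ put
\[
\Gamma_p=\exp\bigl(p\otimes\arctan t^{-1}\bigr)
=\exp\bigl(p[-1]-\tfrac13p[-3]+\tfrac15p[-5]-\dots\bigr)\in\hat V .
\]
The same exponential, computed in $\HH[[t^{-1}]]$, equals
$(t+p)/\sqrt{t^2+1}$. Set
\[
v=v(p,q)=\Gamma_p\Gamma_q,\qquad\rho=(1+\la p,q\ra)^N,\qquad
Z=\int_{S^2\times S^2}\rho\,v\,dp\,dq .
\]
Each weight component of $v$ is a polynomial in $p,q$ with values in a
finite-dimensional space, so there is no question of convergence. Let
$\Av$ denote averaging over $K$. Fix $\bi\in S^2$ and put
\[
Q_m=\Av(\bi^m)\in S^m(\gg)^{\gg}.
\]

\begin{Proposition}\label{integral}
The component of weight $m$ of $\Av Z$ lies in $\A\cap F_m$. Its class
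in $F_m/F_{m-1}$ is a positive multiple of $\overline Q_m$.
\end{Proposition}

\begin{proof}
The class of the weight $m$ component of $v$ is $(p+q)[-1]^m/m!$, and
$p+q$ is $K$-conjugate to $|p+q|\,\bi$. This gives the second
assertion.

Let $\{x_a\}$ be an orthonormal basis of $\gg$, made up of bases of
$\im\HH$, $\fl$ and $\fm$. We shall prove that
\begin{equation}\label{goal}
\sum_ax_a\otimes x_a[1]\cdot Z\equiv0\pmod{\gg\cdot(\gg\otimes\hat V)},
\end{equation}
where $\gg$ acts diagonally. This suffices. Indeed, the map
$u\mapsto\sum x_a\otimes x_a[1]\cdot u$ commutes with $\Av$, and $\Av$
kills $\gg\cdot(\gg\otimes\hat V)$. So $\Av Z$ is annihilated by
$\gg[0]$ and $\gg[1]$, which generate $\gg[t]$. We compute the three
parts of the sum \eqref{goal}.

\emph{The part $\fl$.} For $y\in\fl$ the operator $y[1]$ commutes with
$\Gamma_p$ and $\Gamma_q$. So $y[1]\cdot v=0$.

\emph{The part $\fm$.} Since $\fm\perp\fs$, conjugation by
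$\Gamma_p\Gamma_q$ produces no central terms on $\fm((t^{-1}))$. It
acts there by the quaternion
\[
\frac{(t+p)(t+q)}{t^2+1}=(t+p)(t-q)^{-1}.
\]
Thus for $y\in\fm$ we have the operator identity
\[
(y[1]+[p,y][0])\,\Gamma_p\Gamma_q=\Gamma_p\Gamma_q\,(y[1]-[q,y][0]).
\]
Applying it to $1\in V$ gives $y[1]\cdot v=-[p,y][0]\cdot v$. By
\eqref{casimir},
\begin{equation}\label{mpart}
\sum_by_b\otimes y_b[1]\cdot v\equiv\sum_b[[p,y_b],y_b]\otimes v
=-\nu\,p\otimes v .
\end{equation}

\emph{The part $\fs$.} Let $x\in\im\HH$. The vector
$\eta=-p[x,p]=-2(x-\la x,p\ra p)$ is tangent to $S^2$ at $p$.
Multiplying out, one checks the quaternion identity
\[
(t+p)^{-1}\,tx\,(t+p)=tx+[x,p]+(t+p)^{-1}\eta .
\]
Write $D_\eta$ for the derivative in $p$ along $\eta$. The logarithmic
derivative $\Gamma_p^{-1}D_\eta\Gamma_p$ is given by a Lie series, so
it can be computed in quaternions, where it equals $(t+p)^{-1}\eta$.
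For reasons of weight, the only central term in
$\Gamma_p^{-1}x[1]\Gamma_p$ comes from $[x[1],p[-1]]$, and it equals
$(x,p)$. This proves the first of the operator identities
\begin{align*}
x[1]\,\Gamma_p&=\Gamma_p\bigl(x[1]+[x,p][0]+(x,p)\bigr)+D_\eta\Gamma_p,\\
x[0]\,\Gamma_p&=\Gamma_p\,x[0]+D_{[x,p]}\Gamma_p .
\end{align*}
The second expresses the equivariance of $p\mapsto\Gamma_p$. Together
they give
\[
x[1]\cdot v=(x,p+q)\,v+\xi v,
\]
where $\xi$ is the following vector field on $S^2\times S^2$:
\[
\dot p=-2(x-\la x,p\ra p),\qquad
\dot q=-2(x-\la x,q\ra q)+[[x,p],q].
\]
The field $x-\la x,p\ra p$ is the gradient of $\la x,p\ra$ on $S^2$,
and has divergence $-2\la x,p\ra$. The last term of $\dot q$ is a
rotation. Hence $\dv\xi=4\la x,p+q\ra$. Next, put $c=\la p,q\ra$.
Since $[[x,p],q]=4(\la x,q\ra p-cx)$, we get
\begin{align*}
\xi c&=-2(\la x,q\ra-c\la x,p\ra)-2(\la x,p\ra-c\la x,q\ra)
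+4(\la x,q\ra-c\la x,p\ra)\\
&=2(1+c)\la x,q-p\ra .
\end{align*}
So $\dv(\rho\xi)=\bigl(4\la x,p+q\ra+2N\la x,q-p\ra\bigr)\rho$.
Integrating by parts and using \eqref{level}, we obtain
\[
x[1]\cdot Z=\int\bigl((x,p+q)\rho-\dv(\rho\xi)\bigr)v\,dp\,dq
=4N\int\la x,p\ra\,\rho\,v\,dp\,dq .
\]
Thus the $\fs$-part of \eqref{goal} equals
$\nu\int\rho\,p\otimes v\,dp\,dq$. It cancels the $\fm$-part, which is
the integral of \eqref{mpart} against $\rho$.
\end{proof}

The $Q_m$ need not generate $S(\gg)^{\gg}$; for instance, they vanish
for odd $m$. The following weaker property will be enough.

\begin{Lemma}\label{moments}
Among the $Q_m$ there are $r$ algebraically independent polynomials.
\end{Lemma}

\begin{proof}
Let $\ft\subset\kk$ be a maximal abelian subalgebra containing $\bi$,
and $W$ its Weyl group. On $\ft$ we have
$Q_m(x)=\int_K(g\bi,x)^m\,dg$. For regular $x\in\ft$,
\[
M(x):=\lim_{m\to\infty}Q_{2m}(x)^{1/2m}
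=\max_{g\in K}|(g\bi,x)|=\max_{w\in W}|(w\bi,x)| .
\]
The last equality holds because a critical point of $(\cdot,x)$ on
$K\bi$ commutes with $x$, and so lies in $K\bi\cap\ft=W\bi$. Hence $M$
agrees with a nonzero linear form $\alpha$ on a nonempty open subset
of $\ft$.

Take a nonzero form $\omega=dQ_{m_1}\wedge\dots\wedge dQ_{m_s}$ on
$\ft$ with $s$ maximal. Where $\omega\ne0$, every $Q_m$ is locally
constant on the level manifolds of $(Q_{m_1},\dots,Q_{m_s})$, and
hence so is $M$. Therefore $d\alpha\wedge\omega$ vanishes on a
nonempty open set, and thus identically. As $\omega$ is $W$-invariant,
the linear forms with this property make up a $W$-submodule of
$\ft^*$. It is nonzero and $\ft^*$ is irreducible, so it is all of
$\ft^*$. This forces $s=r$.
\end{proof}

\section{Center at the critical level}

We can now prove the part of the Feigin--Frenkel theorem that is used
in \cite{Ryb}.

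\begin{Theorem}\label{center}
Let $\gg$ be semisimple.
\begin{enumerate}
\item There are elements $S_k\in\A$ of weight $d_k$ with
$\gr S_k=\overline\Phi_k$.
\item The algebra $\A$ is commutative and is generated by the elements
$\partial_t^nS_k$, $1\le k\le r$, $n\ge0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Invariants constructed for one simple ideal are also killed by the
currents of the other ideals, so we may assume that $\gg$ is simple.
By Lemma~\ref{moments}, choose algebraically independent
\[
Q_{m_j}=R_j(\Phi_1,\dots,\Phi_r),\qquad j=1,\dots,r,
\]
where the $R_j$ are weighted homogeneous polynomials. Put
\[
R_{jk}=(\partial_kR_j)(\overline\Phi_1,\dots,\overline\Phi_r),\qquad
J=\det(R_{jk})\ne0 .
\]
By Proposition~\ref{integral}, there are $Z_j\in\A$ with
$\gr Z_j=\overline Q_{m_j}$.

We show by induction on $\ell$ that there are $S_k\in F_{d_k}^\ell$,
$k=1,\dots,r$, with $\gr S_k=\overline\Phi_k$. For $\ell=1$ any lifts
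will do. Suppose the $S_k$ are given for some $\ell$. For $X\in\gg[t]$
let $c_k(X)\in S^{d_k-\ell}(\gm)$ be the class of $X\cdot S_k$.

Fix $j$ and write $m=m_j$. With any ordering of the factors, put
\[
u=R_j(S_1,\dots,S_r)-Z_j\in F_{m-1}.
\]
By Lemma~\ref{leibniz}, $X\cdot u$ lies in $F_{m-\ell}$, and its class
modulo $F_{m-\ell-1}$ is $\sum_kR_{jk}c_k(X)$.

Suppose that $u\neq0$ has degree $d>m-\ell$. Then $\gr u$ is invariant,
so it lies in $A$ by Lemma~\ref{division}. Hence it is the symbol of a
polynomial $u'\in F_d^\ell$ in the elements $\partial_t^nS_k$. Since
$d<m$, we have $X\cdot u'\in F_{m-\ell-1}$. So replacing $u$ by $u-u'$
lowers its degree and does not change the class of $X\cdot u$. After
finitely many such steps $u\in F_{m-\ell}$. If
$w_j\in S^{m-\ell}(\gm)$ is its class, then
\[
\sum_kR_{jk}\,c_k(X)=X\cdot w_j\qquad\text{for all }X\in\gg[t].
\]

The $R_{jk}$ are invariant. So Cramer's rule gives $w_k'\in S(\gm)$
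such that $Jc_k(X)=X\cdot w'_k$ for all $X$. By Lemma~\ref{division},
$w_k'\in A+Jb_k$ for some $b_k\in S(\gm)$. Cancelling $J$, we find
\[
c_k(X)=X\cdot b_k\qquad\text{for all }X\in\gg[t].
\]
The action preserves degrees, so we may take $b_k$ homogeneous of
degree $d_k-\ell$. Subtracting from $S_k$ a lift of $b_k$ to
$F_{d_k-\ell}$ gives an element of $F_{d_k}^{\ell+1}$ with the same
symbol. This completes the induction.

For $\ell>\max d_k$ we have $S_k\in\A$. It remains to replace $S_k$ by
its component of weight $d_k$.

(2) By Lemma~\ref{division}, $\gr\A\subset A$. The elements
$\partial_t^nS_k$ lie in $\A$ and their symbols generate $A$, so they
generate $\A$.

For commutativity we use the Harish-Chandra projection. Write
$\gg=\nn^-\oplus\hh\oplus\nn^+$, and let
$\gm=\hat\nn^-\oplus\hat\hh\oplus\hat\nn^+$ be the corresponding
decomposition. Let $\chi$ project $U=U(\gm)$ onto the commutative
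algebra $U(\hat\hh)$ along $\hat\nn^-U+U\hat\nn^+$. On the subalgebra
$U^{\hh}\supset\A$ it is a homomorphism, because its kernel there is
the two-sided ideal $U^\hh\cap U\hat\nn^+=U^\hh\cap\hat\nn^-U$.

The map $\chi$ preserves the filtration, and $\gr\chi$ is the
restriction of functions to $\hh[[t]]$. This restriction is injective
on $A$. Indeed, for $\hh_n=\hh[t]/(t^n)$ the action map
$G_n\times\hh_n\to\gg_n$ has surjective differential at $(1,h)$, and
so has dense image. Thus $\chi$ embeds $\A$ in a commutative algebra.
\end{proof}

\section{Commutative subalgebras in $U(\gg)$}

For $\mu\in\gg^*$ and $z\ne0$, consider the homomorphism
\[
\phi_{z,\mu}:U(\gm)\to U(\gg),\qquad
x[-n]\mapsto z^{-n}x+\delta_{n,1}\,\mu(x).
\]
The algebra of \cite{Ryb} is $\A_\mu=\phi_{z,\mu}(\A)$.

\begin{Theorem}\label{main}
Let $\gg$ be semisimple. The subalgebra $\A_\mu\subset U(\gg)$ is
commutative and does not depend on $z$. If $\mu$ is regular, in
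particular if it is regular semisimple, then $\gr\A_\mu=A_\mu$.
\end{Theorem}

\begin{proof}
Commutativity follows from Theorem~\ref{center}. Since $S_k$ has
weight $d_k$, we can write
\[
\phi_{z,\mu}(S_k)=\sum_{j=0}^{d_k}S_{k,j}\,z^{-j},\qquad
S_{k,j}\in U(\gg),\quad S_{k,0}\in\cc .
\]
On generators one sees that
$\phi_{z,\mu}\circ\partial_t=\frac{d}{dz}\circ\phi_{z,\mu}$. So
$\A_\mu$ is generated by the derivatives of all orders of these
functions at the point $z$. The derivatives span the same space as the
coefficients $S_{k,j}$. Hence $\A_\mu$ is generated by the $S_{k,j}$
with $1\le j\le d_k$, and does not depend on $z$.

A monomial of $S_k$ contributes to $S_{k,j}$ terms of degree at most
$j$. They have degree less than $j$ if the monomial has a factor
$x[-n]$ with $n\ge2$. The remaining monomials have length $d_k$, and
the symbol of their sum is $\overline\Phi_k$. So $S_{k,j}$ has degree
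at most $j$, and its class in $S^j(\gg)$ is the coefficient of
$z^{-j}$ in the function $y\mapsto\Phi_k(z^{-1}y+\mu)$, namely
\[
\frac{1}{(d_k-j)!}\,\partial_\mu^{\,d_k-j}\Phi_k .
\]
These classes generate $A_\mu$, and for regular $\mu$ they are
algebraically independent by Lemma~\ref{shift}. A commutative algebra
whose generators have algebraically independent symbols has its
associated graded algebra generated by those symbols. Therefore
$\gr\A_\mu=A_\mu$.
\end{proof}

\begin{Remark}
For regular semisimple $\mu$, the algebra $A_\mu$ is maximal
Poisson-commutative \cite{Tar2}, so $\A_\mu$ is maximal commutative.
The Gaudin subalgebras $\A_\mu(z_1,\dots,z_n)\subset U(\gg)^{\otimes n}$
of \cite{Ryb} are also images of $\A$, and Theorem~\ref{center}
replaces the Feigin--Frenkel theorem in their construction.
\end{Remark}

\end{document}
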